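# Sharp invariance principles for fractionally integrated nonlinear processes

Claude

*Autonomous unpublished manuscript*

**Abstract:** We find the exact condition on the laws of the martingale projections of a causal process which guarantees that its fractionally integrated partial sums converge to fractional Brownian motion. For a memory parameter $d<0$, it is summability in the Lorentz space $\mathcal L^{p,1}$, where $p=2/(2d+1)$. This weakens the known condition of order $q>p$, and shows that order $q=p$ is insufficient, even for martingale differences. Under summable physical dependence, convergence holds if and only if $x^p\mathbf P(|u_0|>x)\to0$. Consequences for the R/S and KPSS statistics are given.

## 1. Introduction

Limit theory for statistics of fractional time series usually starts from an invariance principle and inherits its moment assumptions. This paper determines how far those assumptions can be lowered. Consider a centered, square integrable process

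$$u_t=F(\ldots,\varepsilon_{t-1},\varepsilon_t),\qquad t\in\mathbf Z, \tag{1.1}$$

with iid innovations $\varepsilon_t$. Fix $0<|d|<1/2$ and write $(1-x)^{-d}=\sum_{j\ge0}a_jx^j$. The Type I and Type II fractional processes driven by $u_t$ are

$$X_t=\sum_{j=0}^\infty a_ju_{t-j},\qquad Y_t=\sum_{j=0}^{t-1}a_ju_{t-j}. \tag{1.2}$$

Throughout, $H=d+1/2$ and $p=1/H$. Thus $p>2$ when $d<0$.

For iid $u_t$ the subject goes back to Davydov [4]. Wu and Shao [16] proved invariance principles for both types under Hannan's condition [9] in $\mathcal L^q$, with $q=2$ if $d>0$ and $q>p$ if $d<0$. Dedecker, Merlevède and Peligrad [5] allowed much more general filters and innovations, with the same restrictions on $q$.

For $d<0$, Johansen and Nielsen [10] showed that no moment assumption of order $q<p$ is enough, correcting a claim in [3]. The counterexamples at $q=p$ in [10, 16] use more general filters, so they do not decide this case for (1.2). In the other direction, a strong approximation with error $o(n^{1/p})$ handles $q=p$ by summation by parts. Berkes, Liu and Wu [1] provide one when the physical dependence measure decays at a sufficiently fast polynomial rate.

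We prove that the theorems of [16] are false at $q=p$, and we identify the condition that replaces theirs. For each $d\ne0$, it is the weakest sufficient condition that can be expressed through the laws of the absolute values of the projections. We also show that summable physical dependence, with no rate, reduces the invariance principle to a necessary and sufficient tail condition.

The Hölderian invariance principle for ordinary partial sums is a related problem. There the same tail condition was found by Račkauskas and Suquet [14] for iid variables. Giraudo [8] proved that it is insufficient for martingale differences, whereas Hannan's condition in $\mathcal L^p$ is sufficient. The fractional problem therefore has a different threshold.

Section 2 states the results, Section 3 treats two tests for long memory, and the proofs are collected in the appendix.

## 2. Main Results

Let $\mathbb B$ be a two-sided standard Brownian motion. The fractional Brownian motions of Types I and II are

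$$\mathbb B_d(t)=\frac1{c_d}\int_{-\infty}^t\{(t-s)^d-(-s)_+^d\}\,d\mathbb B(s),\qquad W_d(t)=\sqrt{2H}\int_0^t(t-s)^d\,d\mathbb B(s),$$

where $c_d>0$ is chosen so that $\mathbf E\mathbb B_d(1)^2=1$. Put $T_m=\sum_{t=1}^mX_t$ and $T_m^\diamond=\sum_{t=1}^mY_t$. Let $\mathcal F_t=\sigma(\varepsilon_s,s\le t)$ and $\mathcal P_t=\mathbf E(\cdot|\mathcal F_t)-\mathbf E(\cdot|\mathcal F_{t-1})$. We write $\|\cdot\|_q$ for the $\mathcal L^q$ norm, $\|\cdot\|=\|\cdot\|_2$, and

$$\|\xi\|_{p,1}=\int_0^\infty\mathbf P(|\xi|>x)^{1/p}dx,\qquad \|\xi\|_{p,\infty}=\sup_{x>0}x\,\mathbf P(|\xi|>x)^{1/p}.$$

Whenever

$$z(u):=\Big\|\sum_{k\ge0}|\mathcal P_0u_k|\Big\|<\infty, \tag{2.1}$$

the series for $X_t$ converges in $\mathcal L^2$ (Lemma 4.1), and we set

$$\sigma=\sigma(u)=\Big\|\sum_{k\ge0}\mathcal P_0u_k\Big\|,\qquad \kappa_1=\frac{c_d\,\sigma}{\Gamma(d+1)},\qquad \kappa_2=\frac{\sigma}{\sqrt{2H}\,\Gamma(d+1)}.$$

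The two invariance principles are the following weak convergences in $\mathcal D[0,1]$ with the Skorohod topology:

$$n^{-H}T_{\lfloor nt\rfloor}\Rightarrow\kappa_1\mathbb B_d(t), \tag{2.2}$$

$$n^{-H}T^\diamond_{\lfloor nt\rfloor}\Rightarrow\kappa_2W_d(t). \tag{2.3}$$

Theorems 2.1 and 2.2 of [16] state that both hold if $\sigma>0$ and

$$\sum_{k\ge0}\|\mathcal P_0u_k\|_q<\infty,\quad\text{with } q=2 \text{ if } d>0,\text{ and some } q>p \text{ if } d<0. \tag{2.4}$$

For $0<v<1$, let $Q_k(v)=\inf\{x\ge0:\mathbf P(|\mathcal P_0u_k|>x)\le v\}$ be the quantile function of $|\mathcal P_0u_k|$, and let $Q=\sum_{k\ge0}Q_k$. Define

$$\Theta_d=\begin{cases}\Big(\displaystyle\int_0^1Q(v)^2dv\Big)^{1/2},& d>0,\\[2mm] H\displaystyle\int_0^1Q(v)v^{H-1}dv=\sum_{k\ge0}\|\mathcal P_0u_k\|_{p,1},& d<0.\end{cases}$$

The equality in the second line follows from Fubini's theorem.

**Theorem 2.1.** *If $\Theta_d<\infty$, then (2.1), (2.2) and (2.3) hold. Moreover, for a constant $C$ depending only on $d$,*

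$$\mathbf E\max_{m\le n}(|T_m|+|T_m^\diamond|)\le C\,\Theta_d\,n^H. \tag{2.5}$$

Square integrability of $u_0$ forces $\sum_k\int_0^1Q_k^2<\infty$. With this as the only restriction, Theorem 2.1 has a converse.

**Theorem 2.2.** *Let $Q_k:(0,1)\to[0,\infty)$, $k\ge0$, be any nonincreasing right continuous functions with $\sum_k\int_0^1Q_k^2<\infty$ and $\Theta_d=\infty$. There is a centered, square integrable process (1.1) such that:*

(i) *$|\mathcal P_0u_k|$ has quantile function $Q_k$ for every $k$;*

(ii) *the series for $X_t$ converges in $\mathcal L^2$;*

(iii) *neither $n^{-H}\max_{m\le n}|T_m|$ nor $n^{-H}\max_{m\le n}|T^\diamond_m|$ is bounded in probability.*

The choice $Q_k=0$ for $k\ge1$ gives the following.

**Corollary 2.1.** *Let $d<0$, and let $\mu$ be a law on $[0,\infty)$ with finite second moment. Then (2.2) holds for every martingale difference sequence (1.1) with $|u_0|$ distributed as $\mu$ if and only if*

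$$\int_0^\infty\mu((x,\infty))^{d+1/2}\,dx<\infty.$$

*The same is true of (2.3).*

**Remark 2.1.** For $d<0$ and $q>p$ we have $\|\xi\|_p\le\|\xi\|_{p,1}\le C_{p,q}\|\xi\|_q$, so (2.4) implies $\Theta_d<\infty$. Consider tails of order $x^{-p}(\log x)^{-\beta}$, to which (2.4) never applies. The integral in Corollary 2.1 is finite exactly when $\beta>p$, while the $p$th moment is finite when $\beta>1$. Hence one cannot take $q=p$ in (2.4).

For $d>0$ we have $\Theta_d\le\sum_k\|\mathcal P_0u_k\|$. The gain is again strict, as $Q_k=2^kk^{-1}\mathbf 1_{(0,4^{-k})}$, $k\ge1$, shows. In this range the sufficiency part is close to the central limit theorem of Peligrad and Utev [13].

For $d<0$, the example behind Theorem 2.2 has a volatility that responds to past signs. The laws of the projections do not detect such feedback. If dependence is instead measured by approximation, a weaker tail condition becomes decisive. For $\Lambda\subset\{0,1,\ldots\}$ put $u_t^\Lambda=\mathbf E(u_t|\varepsilon_{t-k},k\in\Lambda)$, and define

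$$\alpha_N=\inf_{|\Lambda|\le N}\|u_0-u_0^\Lambda\|_{p,\infty},\qquad \delta_k=\|u_k-u_k^*\|_{p,\infty}.$$

Here $u_k^*$ is obtained from $u_k$ by replacing $\varepsilon_0$ with an independent copy. Thus $\delta_k$ is the weak $\mathcal L^p$ version of Wu's physical dependence measure [15].

**Theorem 2.3.** *Let $d<0$. Assume that $\sum_{k\ge1}\delta_k<\infty$ or, more generally, that*

$$\sum_{N\ge1}N^{-1/2}\alpha_N<\infty. \tag{2.6}$$

*Then (2.1) holds, and each of (2.2) and (2.3) is equivalent to*

$$\lim_{x\to\infty}x^p\,\mathbf P(|u_0|>x)=0. \tag{2.7}$$

In particular, both principles hold if $u_0\in\mathcal L^p$ and $\sum_k\|u_k-u_k^*\|_p<\infty$. So the critical exponent is admissible for physical dependence, although it is not for projections. Condition (2.7) even permits $\mathbf E|u_0|^p=\infty$: for the tails in Remark 2.1 it asks only that $\beta>0$. Condition (2.6) is a form of near-epoch dependence in which the retained lags need not be consecutive.

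## 3. Applications

Let $\bar X_n=T_n/n$ and $\hat\gamma_j=n^{-1}\sum_{t=1}^{n-j}(X_t-\bar X_n)(X_{t+j}-\bar X_n)$. The Bartlett variance estimator is

$$s_{n,l}^2=\hat\gamma_0+2\sum_{j=1}^l\Big(1-\frac j{l+1}\Big)\hat\gamma_j .$$

With $\tilde T_m=T_m-m\bar X_n$, the modified R/S statistic [12] and the KPSS statistic [11] are

$$RS_n=\frac{\max_{m\le n}\tilde T_m-\min_{m\le n}\tilde T_m}{s_{n,l}},\qquad K_n=\frac1{n^2s_{n,l}^2}\sum_{m=1}^n\tilde T_m^2 .$$

Write $\tilde{\mathbb B}_d(t)=\mathbb B_d(t)-t\mathbb B_d(1)$.

**Theorem 3.1.** *Assume (2.1), $\sigma>0$, $l\to\infty$ and $l/n\to0$. Then $l^{-2d}s_{n,l}^2\to\kappa_1^2$ in $\mathcal L^1$, and*

$$(l/n)^{2d}K_n\Rightarrow\int_0^1\tilde{\mathbb B}_d(t)^2dt. \tag{3.1}$$

*If (2.2) also holds, then*

$$l^dn^{-H}RS_n\Rightarrow\sup_{0\le t\le 1}\tilde{\mathbb B}_d(t)-\inf_{0\le t\le1}\tilde{\mathbb B}_d(t). \tag{3.2}$$

**Remark 3.1.** In [16] these limits require summable projections in $\mathcal L^q$ with $q>\max(2,p)$. By Theorem 3.1, $q=2$ suffices for the KPSS statistic, whatever the sign of $d$. The R/S statistic behaves differently. For $d<0$, the martingale differences supplied by Theorem 2.2 satisfy (3.1). They violate (3.2), because the numerator of $RS_n$ is at least $\max_{m\le n}|T_m|-|T_n|$ and $\|T_n\|=O(n^H)$.

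## 4. Appendix

Unless stated otherwise, the positive constants $c,C$ depend only on $d$. Put $A_j=a_0+\cdots+a_j$ for $j\ge0$ and $A_j=0$ for $j<0$. Stirling's formula gives

$$A_j\asymp(j+1)^d,\qquad |a_j|\asymp(j+1)^{d-1}\qquad(j\ge0),$$

and $a_j$ has the sign of $d$ for $j\ge1$. We have

$$T_m=\sum_{s\le m}(A_{m-s}-A_{-s})u_s,\qquad T^\diamond_m=\sum_{s=1}^mA_{m-s}u_s .$$

By the zero-one law, $u_t=\sum_{k\ge0}\mathcal P_{t-k}u_t$ in $\mathcal L^2$. Define

$$\rho(u)=\sup_{n\ge1}n^{-H}\,\mathbf E\max_{m\le n}|T_m^\diamond|.$$

Both $z$ and $\rho$ are subadditive along series of processes that converge in $\mathcal L^2$.

**Lemma 4.1.** *Under (2.1), for every square summable sequence $(c_t)$,*

$$\Big\|\sum_tc_tu_t\Big\|\le z(u)\Big(\sum_tc_t^2\Big)^{1/2}. \tag{4.1}$$

*Consequently, for $m\ge0$ and $h,t\ge1$,*

$$\|T_{m+h}-T_m\|+\|T^\diamond_{m+h}-T^\diamond_m\|\le Cz(u)h^H, \tag{4.2}$$

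$$\|X_t-Y_t\|\le Cz(u)t^{d-1/2},\qquad \mathbf E\max_{m\le n}|T_m-T_m^\diamond|\le Cz(u)n^H. \tag{4.3}$$

*Proof.* It suffices to take $(c_t)$ finitely supported. By orthogonality and stationarity, the square of the left side of (4.1) equals $\mathbf E\sum_s(\sum_kc_{s+k}\mathcal P_0u_k)^2$. The triangle inequality in $\ell^2$, applied inside the expectation, gives (4.1).

Splitting the sum at $j=2h$ shows that $\sum_j(A_j-A_{j-h})^2\le Ch^{2H}$, which gives (4.2). The first bound in (4.3) follows from $X_t-Y_t=\sum_{j\ge t}a_ju_{t-j}$. Summing it over $t\le n$ gives the second. □

Call a centered process $\tilde u$ of the form (1.1) *elementary* if the variables $\mathcal P_0\tilde u_k$ are bounded and vanish for large $k$.

**Lemma 4.2.** *Suppose that $z(u-\tilde u)+\rho(u-\tilde u)$ can be made arbitrarily small with $\tilde u$ elementary. Then (2.2) and (2.3) hold.*

*Proof.* An elementary process satisfies (2.4), so it obeys both principles if $\sigma(\tilde u)>0$. If $\sigma(\tilde u)=0$, choose $g_t=g(\varepsilon_t)$ bounded and centered with variance one. (If there is no such $g$, then $u=0$.) Both principles hold for $g_t$ and for $\tilde u_t+\eta g_t$, and the latter has $\sigma=\eta$. Letting $\eta\downarrow0$ gives them for $\tilde u$.

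By (4.3), the expected uniform distance between the normalized partial sum processes of $u$ and $\tilde u$ is at most $\rho(u-\tilde u)+Cz(u-\tilde u)$, for either type. Also $|\sigma(u)-\sigma(\tilde u)|\le z(u-\tilde u)$. The approximation theorem for weak convergence [2, Theorem 3.2] finishes the proof. □

The next two lemmas use a pathwise bound. Let $d<0$, let $\mathcal D_n=\{1,2,4,\ldots\}\cap[1,n]$, and put

$$U_k=u_1+\cdots+u_k,\qquad M_m(u)=\max_{1\le i\le n/m}|U_{im}-U_{(i-1)m}|.$$

Summation by parts gives

$$T_k^\diamond=\sum_{h=1}^{k-1}(A_{h-1}-A_h)(U_k-U_{k-h})+A_{k-1}U_k .$$

An interval of $h$ integers is a disjoint union of dyadic intervals, at most two of each length. Hence $|U_k-U_{k-h}|\le2\sum_{m\in\mathcal D_n,\,m\le h}M_m(u)$ for $h\le k\le n$. The weights above are positive, and those with $m\le h\le k$ add up to $A_{m-1}$. Therefore

$$\max_{k\le n}|T_k^\diamond|\le C\sum_{m\in\mathcal D_n}m^dM_m(u). \tag{4.4}$$

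**Lemma 4.3.** *Let $d<0$, and let $\xi_t$ be an integrable process of the form (1.1), not necessarily centered. Then $D_t=\mathcal P_t\xi_t$ satisfies $\rho(D)\le C\|\xi_0\|_{p,1}$.*

*Proof.* We use the restricted type argument of interpolation theory. Suppose first that $|\xi_0|\le x$ and $\mathbf P(\xi_0\ne0)\le\pi$. For $q\ge2$, Burkholder's inequality gives

$$\mathbf EM_m(D)\le(n/m)^{1/q}\|D_1+\cdots+D_m\|_q\le C_q\,x\sqrt m\,(n\pi/m)^{1/q}.$$

Take $q=2p$ when $m\le n\pi$ and $q=2$ when $m>n\pi$. By (4.4), with sums over $m\in\mathcal D_n$,

$$\mathbf E\max_{k\le n}\Big|\sum_{s=1}^kA_{k-s}D_s\Big|\le Cx\Big\{(n\pi)^{H/2}\sum_{m\le n\pi}m^{H/2}+(n\pi)^{1/2}\sum_{m>n\pi}m^{H-1/2}\Big\}\le Cx(n\pi)^H,$$

since $0<H<1/2$. In general, apply this to $\xi_t\mathbf 1(2^i<|\xi_t|\le2^{i+1})$ and sum over $i\in\mathbf Z$:

$$\rho(D)\le C\sum_i2^{i+1}\mathbf P(|\xi_0|>2^i)^H\le 4C\|\xi_0\|_{p,1}.\qquad\square$$

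We shall use Finner's inequality [6] in the following form. If $f_1,\ldots,f_m\ge0$ are functions of independent variables, and each variable enters at most $N$ of them, then

$$\mathbf E\prod_tf_t\le\prod_t(\mathbf Ef_t^N)^{1/N}. \tag{4.5}$$

See [7] for tail bounds for such families. Recall also that, for $r>1$, $\|\xi\|_{r,\infty}$ is equivalent to the norm $\sup_E\mathbf P(E)^{1/r-1}\mathbf E(|\xi|\mathbf 1_E)$, which conditional expectations do not increase.

**Lemma 4.4.** *Let $d<0$, and let $w_t=f(\varepsilon_{t-k},k\in\Lambda)$ be centered and square integrable, with $|\Lambda|\le N$. Then*

$$z(w)\le\sqrt N\|w_0\|,\qquad z(w)+\rho(w)\le C\sqrt N\|w_0\|_{p,\infty}.$$

*Proof.* We have $\mathcal P_0w_k=0$ for $k\notin\Lambda$ and $\sum_k\|\mathcal P_0w_k\|^2=\|w_0\|^2$. This gives the first bound. As $\|w_0\|\le C\|w_0\|_{p,\infty}$, it remains to bound $\rho(w)$. Normalize $\|w_0\|_{p,\infty}=1$ and use (4.4).

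A sum of $m$ terms has weak $\mathcal L^p$ norm at most $Cm$, so a union bound gives $\mathbf EM_m(w)\le Cm(n/m)^H$. Thus the scales $m\le N$ contribute at most $Cn^H\sum_{m\in\mathcal D_n,\,m\le N}\sqrt m\le C\sqrt Nn^H$.

For $N<m\le n$, put $y=(n/N)^H$. Let $w'_t$ be $w_t\mathbf 1(|w_t|\le y)$ minus its mean, and let $w''=w-w'$. Then $\|w_0''\|^2\le Cy^{2-p}=Cy^2N/n$. By (4.1),

$$\mathbf EM_m(w'')\le(n/m)^{1/2}\sqrt m\,z(w'')\le CNy .$$

Next, $|w'_0|\le2y$ and $\|w_0'\|\le C$. From (4.5) and $e^x\le1+x+x^2e^{|x|}$ we get, for $\lambda>0$,

$$\mathbf E\exp\{\pm\lambda(w'_1+\cdots+w'_m)\}\le\exp(CmN\lambda^2e^{2\lambda Ny}).$$

With $b=2n/m$, Jensen's inequality yields $\mathbf EM_m(w')\le\lambda^{-1}\log b+CmN\lambda e^{2\lambda Ny}$. Choosing $\lambda=H\log b/\{4(Ny+\sqrt{mN})\}$, we obtain

$$\mathbf EM_m(w)\le C\big(Ny+\sqrt{mN}\,b^{H/2}\log b\big).$$

Multiply by $m^d$ and sum over dyadic $m\in(N,n]$. The first term gives at most $CN^{1+d}y=C\sqrt Nn^H$. The second gives at most $C\sqrt Nn^H\sum_m b^{-H/2}\log b\le C\sqrt Nn^H$. □

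*Proof of Theorem 2.1.* Put $\xi_{s,k}=\mathcal P_su_{s+k}$, and define the elementary process

$$\tilde u_t=\sum_{k\le k_0}\mathcal P_{t-k}\{\xi_{t-k,k}\mathbf 1(|\xi_{t-k,k}|\le y)\}.$$

Under (2.1), if $y\to\infty$ and then $k_0\to\infty$,

$$z(u-\tilde u)\le\sum_{k\le k_0}\|\xi_{0,k}\mathbf 1(|\xi_{0,k}|>y)\|+\Big\|\sum_{k>k_0}|\xi_{0,k}|\Big\|\to0. \tag{4.6}$$

Let $d>0$. The Hardy–Littlewood inequality $\mathbf E|\xi_{0,j}\xi_{0,k}|\le\int_0^1Q_jQ_k$ gives $z(u)\le\Theta_d$. By dyadic decomposition and (4.2),

$$\mathbf E\max_{k\le n}|T_k^\diamond|\le Cz(u)\sum_{m\in\mathcal D_n}(n/m)^{1/2}m^H\le Cz(u)n^H,$$

since $H>1/2$. So $\rho\le Cz$ for every process. Now (4.6) and Lemma 4.2 give (2.2) and (2.3).

Let $d<0$. Then $z(u)\le\sum_k\|\xi_{0,k}\|\le\Theta_d$. Applying Lemma 4.3 to each lag $k$ gives $\rho(u)\le C\Theta_d$ and

$$\rho(u-\tilde u)\le C\sum_{k\le k_0}\|\xi_{0,k}\mathbf 1(|\xi_{0,k}|>y)\|_{p,1}+C\sum_{k>k_0}\|\xi_{0,k}\|_{p,1}.$$

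By dominated convergence this tends to zero in the same iterated limit, and Lemma 4.2 applies again.

In both cases (2.5) follows from the bounds on $\rho(u)$ and $z(u)$, together with (4.3). □

In the following constructions, $\varepsilon_t$ is a countable family of independent variables. Such a family can be generated from one uniform variable. A *sign* is a variable uniform on $\{-1,1\}$.

*Proof of Theorem 2.2 for $d<0$.* As in Giraudo's example [8], we superpose rare bursts of volatility, each spread over many scales. There the volatility is independent of the signs. Here it reacts to them, so that the contributions of the different scales have a common drift.

*Step 1: parameters.* Let $L\ge2$ be an integer, to be chosen in Step 5 in terms of $d$ alone, and put $R=2L+2$. Since $Q$ is nonincreasing and $\Theta_d=\infty$, every tail of the series $\sum_{l\ge1}Q(R^{-l})R^{-lH}$ diverges. Starting from $l_1=1$, we can therefore choose integers $l_i'\ge l_i$, $k_i\ge1$, $n_i$ and $l_{i+1}$ successively so that

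$$\sum_{l=l_i}^{l_i'}\sum_{k\le k_i}Q_k(R^{-l})R^{-lH}\ge i,\qquad n_i=k_iR^{l_i'},\qquad R^{l_{i+1}}\ge4n_i. \tag{4.7}$$

The integers $l\in[l_i,l_i']$ are the *levels* of *stage* $i$. Different stages have disjoint sets of levels. For a level $l$ of stage $i$, put $b_l=n_iR^{-l}$. This is an integer, and $b_l\ge k_i$.

For each $i\ge1$, let $\varepsilon_t$ contain two signs $e_t^{(i)},\theta_t^{(i)}$, a variable $\omega_t^{(i)}$ uniform on $(1/2,1)$, and an *$i$-marker* which is present with probability $1/(2n_i)$. Let it also contain a sign $e_t^{(0)}$ and a variable $\chi_t$ whose law is given in Step 3. All these components are independent.

*Step 2: schedules.* For each $i$ and $t$, define a schedule starting at time $t+1$. For $l=l_i,\ldots,l_i'$ in turn, it consists of a block $I_l(t)$ of $b_l$ consecutive times, followed by a pause of length

$$g_l=\begin{cases}Lb_l,&Z_l>0,\\2Lb_l,&Z_l\le0,\end{cases}\qquad\text{where } Z_l=\theta_t^{(i)}\sum_{s\in I_l(t)}e_s^{(i)}.$$

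Let $\tau$ be the last time of the last pause. Since $(2L+1)\sum_{j\ge1}R^{-j}=1$, we have $\tau\le t+n_i$, and the part of the schedule after the pause of level $l$ has length at most $b_l$.

The time just before $I_l(t)$ is a stopping time. Hence $\{s\in I_l(t)\}\in\mathcal F_{s-1}$, and the $b_l$ terms of $Z_l$ are independent signs.

*Step 3: the process.* Let $t$ be the time of the last $i$-marker strictly before $s$. If $s\in I_l(t)$ for a level $l$ of stage $i$, call stage $i$ *active* at $s$ with level $l$, and give it the label $\omega_t^{(i)}R^{-l}$.

The schedule started after $t$ is independent of the markers and of $\omega_t^{(i)}$, and $\sum_t\mathbf P(s\in I_l(t))=b_l$ by stationarity. As $b_l/(2n_i)=R^{-l}/2$, a union bound over $t$ gives, for Borel sets $S$,

$$\mathbf P(\text{stage $i$ is active at $s$ with level $l$ and label in }S)\le\mathrm{Leb}\big(S\cap(R^{-l}/2,R^{-l})\big). \tag{4.8}$$

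So almost surely only finitely many stages are active at $s$. Let $J_s$ be the largest, with $J_s=0$ if there is none.

If $J_s\ge1$, let $V_s$ be the label of stage $J_s$. The intervals in (4.8) are disjoint, so the measure $\nu=\mathbf P(J_s\ge1,V_s\in\cdot)$ is dominated by Lebesgue measure on $(0,1)$ and has mass less than one. Give $\chi_t$ the law proportional to $\mathrm{Leb}-\nu$, and set $V_s=\chi_{s-1}$ if $J_s=0$. Then $V_s$ is uniform on $(0,1)$, and $(J_s,V_s)$ is $\mathcal F_{s-1}$-measurable.

Let $e_{s,k}=e_s^{(J_s)}$ if $J_s\ge1$ and $k\le k_{J_s}$, and let $e_{s,k}=e_s^{(0)}$ otherwise. Define

$$u_t=\sum_{k\ge0}Q_k(V_{t-k})\,e_{t-k,k}. \tag{4.9}$$

Since $\mathbf E(e_{s,k}|\mathcal F_{s-1})=0$, this is an orthogonal series converging in $\mathcal L^2$, and $\mathcal P_0u_k=Q_k(V_0)e_{0,k}$. This proves (i). Assertion (ii) holds because $\sum|a_j|<\infty$.

*Step 4: isolating one schedule.* Fix $i$ and write $n=n_i$. For $1\le t\le n$, let $E_t$ be the event that $t$ carries the only $i$-marker in $[1,2n]$ and that no stage above $i$ is active during $[1,2n]$. These two requirements are independent. By (4.7) and (4.8), the second fails with probability at most $2nR^{-l_{i+1}}\le1/2$. The events $E_t$ are disjoint, and

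$$\sum_{t=1}^n\mathbf P(E_t)\ge\frac14\Big(1-\frac1{2n}\Big)^{2n-1}\ge\frac1{12}. \tag{4.10}$$

Condition on $E_t$. This does not change the joint law of the signs of stage $i$ and $\omega=\omega_t^{(i)}$. The schedule started after $t$ ends at $\tau\le2n$, and $J_s=i$ on its blocks. The terms of (4.9) that use the signs of these blocks at lags $k\le k_i$ contribute

$$G=\sum_{l=l_i}^{l_i'}\sum_{k\le k_i}Q_k(\omega R^{-l})\sum_{s\in I_l(t)}A_{\tau-s-k}\,e_s^{(i)}$$

to both $T_\tau$ and $T_\tau^\diamond$.

Reverse $\theta_t^{(i)}$ and all $e_s^{(i)}$ with $t<s\le2n$. This preserves the conditional law. It leaves unchanged every $Z_l$, the time $\tau$, and all $(J_s,V_s)$ with $s\le2n$. It therefore sends $G$ to $-G$ and fixes $T_\tau-G$ and $T^\diamond_\tau-G$. Consequently

$$\mathbf P(|T_\tau|\ge x\mid E_t)\ge\tfrac12\mathbf P(|G|\ge x\mid E_t), \tag{4.11}$$

and likewise for $T_\tau^\diamond$.

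*Step 5: the drift.* For $s\in I_l(t)$ and $k\le k_i$, the index $\tau-s-k$ lies in $[g_l-b_l,g_l+2b_l]$. On this interval $A_j$ is monotone, with oscillation at most $CL^{d-1}b_l^d$. Let $Z_l^*$ be the largest absolute partial sum of the signs in $I_l(t)$. Summation by parts gives

$$\theta_t^{(i)}G\ge\sum_lx_lG_l,\qquad x_l=\sum_{k\le k_i}Q_k(\omega R^{-l}),\qquad G_l=A_{g_l}Z_l-C_0L^{d-1}b_l^dZ_l^*,$$

with $C_0$ independent of $L$. The inequalities of Khintchine and Doob give $\mathbf EZ_l^+\ge c\sqrt{b_l}$ and $\|Z_l^*\|\le2\sqrt{b_l}$. Also $A_m-A_{2m}\ge cm^d$ for $m\ge1$. Since $Z_l$ is symmetric,

$$\mathbf EG_l=(A_{Lb_l}-A_{2Lb_l})\mathbf EZ_l^+-C_0L^{d-1}b_l^d\,\mathbf EZ_l^*\ge(c_0-2C_0/L)L^db_l^H,$$

with $c_0>0$ independent of $L$. Fix $L\ge4C_0/c_0$. Then $\mathbf EG_l\ge cb_l^H$ and $\|G_l\|\le Cb_l^H$.

The $G_l$ are jointly independent of $\omega$. Given $\omega$, the sum $\sum x_lG_l$ has mean at least $c\Sigma$ and $\mathcal L^2$ norm at most $C\Sigma$, where $\Sigma=\sum x_lb_l^H$. By (4.7) and the monotonicity of the $Q_k$, $\Sigma\ge in^H$. By the Cauchy–Schwarz inequality, the sum is at least $c\Sigma/2$ with probability at least $c^2/(4C^2)$. Together with (4.10) and (4.11), this gives

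$$\inf_{i\ge1}\mathbf P\Big(\max_{m\le2n_i}|T_m|\ge\tfrac c2\,i\,n_i^H\Big)>0,$$

and the same for $T^\diamond$. This proves (iii). □

*Proof of Theorem 2.2 for $d>0$.* Let $\varepsilon_t$ consist of a uniform variable $V_t$ on $(0,1)$ and signs $e_t^{(i)}$, $i\ge1$, and $\bar e_t^{(k)}$, $k\ge0$, all independent. Put $b=1+\sup_k\|Q_k(V_0)\|$. Since $Q$ is not square integrable, there are finite intervals $\Lambda_i$ of integers, starting as far out as we wish, with

$$1\le\Big\|\sum_{k\in\Lambda_i}Q_k(V_0)\Big\|\le b .$$

For disjoint such intervals, put

$$u_t^{(i)}=\sum_{k\in\Lambda_i}Q_k(V_{t-k})e^{(i)}_{t-k},\qquad u_t^{(0)}=\sum_{k\notin\bigcup\Lambda_i}Q_k(V_{t-k})\bar e^{(k)}_{t-k},\qquad u=\sum_{i\ge0}u^{(i)}.$$

Then (i) holds. For $i\ge1$ we have $z(u^{(i)})\le b$. By (4.1), for every finite set $S$ of nonnegative integers and every $m$,

$$\Big\|\sum_{j\in S}a_ju^{(i)}_{-j}\Big\|\le A_m\|u_0^{(i)}\|+b\Big(\sum_{j>m}a_j^2\Big)^{1/2}.$$

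Taking $m$ large and then $\Lambda_i$ far out, we make the right side at most $2^{-i}$. Each series $\sum_ja_ju^{(i)}_{-j}$ converges in $\mathcal L^2$, by (4.1) if $i\ge1$ and because the $u^{(0)}_t$ are uncorrelated if $i=0$. This gives (ii).

Theorem 2.1 applies to $\bar u=u^{(1)}+\cdots+u^{(N)}$, and $\sigma(\bar u)^2\ge N$. Reversing the signs $e^{(1)},\ldots,e^{(N)}$ negates $\bar u$ and fixes $u-\bar u$. Hence, for every $x>0$,

$$\liminf_n\mathbf P(|T_n|>xn^H)\ge\tfrac12\mathbf P(c\sqrt N\,|\mathbb B(1)|>x),$$

and likewise for $T_n^\diamond$. Letting $N\to\infty$ proves (iii). □

*Proof of Theorem 2.3.* *Step 1: summability of $\delta_k$ implies (2.6).* Martingale differences $\Delta_i$ for a filtration $(\mathcal G_i)$ satisfy

$$\Big\|\sum_i\Delta_i\Big\|_{p,\infty}\le C\Big\|\Big(\sum_i\Delta_i^2\Big)^{1/2}\Big\|_{p,\infty}\le C\Big(\sum_i\|\Delta_i\|_{p,\infty}^2\Big)^{1/2}. \tag{4.12}$$

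Indeed, by Burkholder's inequality and duality, the map $(f_i)\mapsto\sum_i\{\mathbf E(f_i|\mathcal G_i)-\mathbf E(f_i|\mathcal G_{i-1})\}$ is bounded from $\mathcal L^q(\ell^2)$ to $\mathcal L^q$ for $1<q<\infty$. Marcinkiewicz interpolation gives the first inequality. The second holds because $\mathcal L^{p/2,\infty}$ is normable.

Let $\delta_{(1)}\ge\delta_{(2)}\ge\cdots$ be the decreasing rearrangement of $(\delta_k)_{k\ge1}$. Let $\Lambda$ consist of $0$ and the indices of the $N-1$ largest terms. Reveal the variables $\varepsilon_{-k}$, $k\notin\Lambda$, one at a time. This writes $u_0-u_0^\Lambda$ as a sum of martingale differences. The difference belonging to $k$ is a conditional expectation of the change in $u_0$ caused by resampling $\varepsilon_{-k}$, so its weak norm is at most $C\delta_k$. By (4.12), $\alpha_N\le C(\sum_{i\ge N}\delta_{(i)}^2)^{1/2}$. Hence

$$\sum_{r\ge0}2^{r/2}\alpha_{2^r}\le C\sum_{r\ge0}2^{r/2}\sum_{s\ge r}2^{s/2}\delta_{(2^s)}\le C\sum_{s\ge0}2^s\delta_{(2^s)}\le C\sum_{k\ge1}\delta_k .$$

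Since $\alpha_N$ is nonincreasing, finiteness of the left side is equivalent to (2.6).

*Step 2: sufficiency.* Choose $\Lambda_r$ with $|\Lambda_r|\le2^r$ such that $\beta_r=\|u_0-u_0^{\Lambda_r}\|_{p,\infty}$ satisfies $\sum_r2^{r/2}\beta_r<\infty$. The process $u^{\Lambda_{s+1}}-u^{\Lambda_s}$ involves at most $3\cdot2^s$ lags. Lemma 4.4 therefore gives

$$z(u-u^{\Lambda_r})+\rho(u-u^{\Lambda_r})\le C\sum_{s\ge r}2^{s/2}\beta_s\to0\qquad(r\to\infty).$$

Also $z(u^{\Lambda_r})\le2^{r/2}\|u_0\|$, so (2.1) holds.

Let $\tilde u_t$ be $\mathbf E\{u_t\mathbf 1(|u_t|\le y)|\varepsilon_{t-k},k\in\Lambda_r\}$ minus its mean. This process is elementary, and by Lemma 4.4,

$$z(u^{\Lambda_r}-\tilde u)+\rho(u^{\Lambda_r}-\tilde u)\le C2^{r/2}\|u_0\mathbf 1(|u_0|>y)\|_{p,\infty}.$$

Under (2.7) the right side tends to zero as $y\to\infty$. Lemma 4.2 gives (2.2) and (2.3).

*Step 3: necessity.* Since the limit is continuous, (2.3) implies

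$$\max_{t\le n}|Y_t|=o_{\mathbf P}(n^H),\qquad\max_{m\le n}|T_m^\diamond|=O_{\mathbf P}(n^H). \tag{4.13}$$

So does (2.2), because (4.3) bounds $T_m-T_m^\diamond$ and gives $\sum_t\|X_t-Y_t\|^2<\infty$.

The coefficients $h_j$ of $(1-x)^d$ decrease from $1$ to $0$, and $u_t=\sum_{j<t}h_jY_{t-j}$ for $t\ge1$. Summing by parts over $j\ge j_0$ gives

$$\max_{1\le t\le n}|u_t|\le j_0\max_{t\le n}|Y_t|+2h_{j_0}\max_{m\le n}|T_m^\diamond|.$$

As $j_0$ is arbitrary, (4.13) yields $\max_{1\le t\le n}|u_t|=o_{\mathbf P}(n^H)$.

Fix $r$ with $\beta_r<1$, and put $w=u^{\Lambda_r}$ and $\pi_n=\mathbf P(|w_0|>2n^H)$. We have $n\mathbf P(|u_0-w_0|>n^H)\le\beta_r^p$. Applying (4.5) to indicators, we get

$$1-\beta_r^p-o(1)\le\mathbf P\Big(\max_{1\le t\le n}|w_t|\le2n^H\Big)\le\exp(-n\pi_n/2^r).$$

It follows that

$$\limsup_n\,n\mathbf P(|u_0|>3n^H)\le\beta_r^p-2^r\log(1-\beta_r^p).$$

The right side tends to zero as $r\to\infty$, since $\beta_r=o(2^{-r/2})$ and $p>2$. This proves (2.7). □

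*Proof of Theorem 3.1.* Here constants may depend on $u$. By (4.2) and (4.6), $n^{-H}T_{\lfloor nt\rfloor}$ is approximated in $\mathcal L^2$, uniformly in $n$, by the corresponding variables for elementary processes. These satisfy (2.2), and are bounded in $\mathcal L^4$ by Burkholder's inequality. Hence the finite dimensional distributions in (2.2) converge, and $n^{-2H}T_n^2$ is uniformly integrable.

Put $h=l+1$. As in [16], we write the estimator as a sum over windows:

$$hn\,s_{n,l}^2=\sum_{i=1-h}^{n-1}\Big\{\sum_{t\in(i,i+h]\cap[1,n]}(X_t-\bar X_n)\Big\}^2 .$$

Fewer than $2h$ windows are incomplete. By (4.2), the sum of $X_t$ over any window has norm $O(h^H)$, and $h\|\bar X_n\|=O(hn^{H-1})=o(h^H)$. Thus

$$\mathbf E\Big|h^{-2d}s_{n,l}^2-\frac1n\sum_{i=0}^{n-1}\eta_i\Big|\to0,\qquad\text{where }\eta_i=h^{-2H}(T_{i+h}-T_i)^2 .$$

Fix $N$. Apart from fewer than $Nh=o(n)$ indices, $\{0,\ldots,n-1\}$ splits into progressions $\{i,i+h,\ldots,i+(N-1)h\}$. By stationarity, finite dimensional convergence and uniform integrability,

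$$\limsup_n\mathbf E\Big|\frac1n\sum_{i=0}^{n-1}\eta_i-\kappa_1^2\Big|\le\kappa_1^2\,\mathbf E\Big|\frac1N\sum_{j=1}^N\{\mathbb B_d(j)-\mathbb B_d(j-1)\}^2-1\Big|.$$

The increments of $\mathbb B_d$ form a stationary Gaussian sequence whose covariances tend to zero. So the right side vanishes as $N\to\infty$, and $l^{-2d}s_{n,l}^2\to\kappa_1^2$ in $\mathcal L^1$.

By (4.2), the $\mathcal L^1$ distance between $n^{-1-2H}\sum_{m\le n}\tilde T_m^2$ and $N^{-1}n^{-2H}\sum_{j\le N}\tilde T_{\lfloor nj/N\rfloor}^2$ has upper limit $O(N^{-H})$ as $n\to\infty$. Finite dimensional convergence now gives (3.1). Finally, (3.2) follows from (2.2) by the continuous mapping theorem. □
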